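\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rmin}{\underline{r}}
\newcommand{\rmax}{\overline{r}}
\newcommand{\ubd}{\overline{\dim}_B}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{On finite type approximations of univoque sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the set of uniquely coded points of a self-similar set $K\subset\R^d$. For an interval $K$, Baker, Dajani and Jiang computed $\dim_H U$ from a subshift of finite type, under a hypothesis on the endpoints of the overlaps. We show that their subshifts approximate $\dim_HU$ for every interval attractor, with a uniform error bound, and that their hypothesis holds almost everywhere in every non-degenerate analytic family. For polyhedra in $\R^d$ the approximation converges exponentially whenever $\dim_HU>d-1$, and this threshold is sharp. For ratios below $1/2$ and almost every choice of translations, it converges if $K$ has non-empty interior or similarity dimension less than $d$. The statement for all self-similar sets is false: on the line, $U$ can have dimension close to $1$ and carry no invariant measure. Finally, finite type is not generic in any dimension $d\ge2$.
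\end{abstract}

\section{Introduction}

Let $\Phi=\{f_j\}_{j=1}^m$, $m\ge2$, be an iterated function system (IFS) of contracting similitudes of $\R^d$, with ratios $r_j$ and attractor $K=\bigcup_jf_j(K)$. The map
\[
\pi(\omega)=\lim_{n\to\infty}f_{\omega_1}\circ\cdots\circ f_{\omega_n}(0)
\]
sends $\Sigma=\{1,\ldots,m\}^{\mathbb N}$ onto $K$, and $\omega$ is called a coding of $\pi(\omega)$. The points with exactly one coding form the univoque set $U$. We write $\tU=\pi^{-1}(U)$.

The model case is that of $\beta$-expansions, where $f_j(x)=(x+j)/\beta$. There the topology of $U$ was described by de Vries and Komornik \cite{dVK}. A formula for $\dim_HU$ and its continuity in $\beta$ are due to Komornik, Kong and Li \cite{KKL} and to Allaart and Kong \cite{AK}. Lu, Steiner and Zou \cite{LSZ} recently obtained an explicit formula, and continuity, for two increasing maps with different ratios.

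Baker, Dajani and Jiang \cite{BDJ} allowed any number of maps, provided $K$ is an interval. Their main theorem assumes that each endpoint of the overlap region is sent into the interior of that region by some composition of the maps $f_j^{-1}$. It concludes that $\tU$ is a subshift of finite type, so that $\dim_HU$ is given by the theorem of Mauldin and Williams \cite{MW}. They argued that the hypothesis is generic because almost every point of $K$ has such an orbit. Since the endpoints move with the IFS, this does not by itself give a statement about parameters; they obtained one for $\beta$-expansions. They also expected genericity for cubes and polyhedra in higher dimensions. For general $K$, Chen, Jiang and Li \cite{CJL} gave a lower bound for $\dim_HU$, which is exact when an exceptional set can be shown to be small. For transversal families on the line, Simon and Xiao \cite{SX} bounded the dimension of the overlap region. For similarity dimension below one, they deduced that the natural measure is typically carried by $U$.

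The set $U$ is also the survivor set of a map with a hole. Bundfuss, Kr\"uger and Troubetzkoy \cite{BKT} studied when such sets are of finite type, for a fixed map and a varying hole. For a fixed interval map and varying holes, Raith \cite{R2} proved continuity of the dimension, and Bandtlow and Rugh \cite{BR} proved H\"older continuity of the entropy under suitable conditions. When the map varies too, Raith \cite{R1} proved lower semicontinuity and bounded the possible jumps. These one-dimensional results come close to the qualitative part of Corollary \ref{cor:interval} below.

Our aim is to remove the endpoint hypothesis of \cite{BDJ} and to find how far the hypothesis on $K$ can be relaxed. The construction in \cite{BDJ} produces, for any IFS, an increasing sequence of subshifts of finite type inside $\tU$. We ask whether they exhaust the dimension of $U$. They do for every interval, for every polyhedron above the threshold $d-1$, and for almost every IFS in two large classes, but not in general. We also settle the question of genericity of finite type: it holds for intervals and fails for cubes. The main tool is a quantitative form of an idea of Hofbauer \cite{Hof} and Buzzi \cite{Bu1,Bu2}, namely that orbits which keep shadowing a boundary are no more numerous than the orbits of that boundary.

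Section 2 contains the statements. Section 3 proves an approximation estimate valid for every IFS. Sections 4, 5 and 6 treat polyhedra, analytic families and typical translations. Section 7 gives the counterexamples, and Section 8 says what remains open.

\section{Preliminaries and Main Results}

Let $\sigma$ be the shift. For a word $w=w_1\cdots w_n$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$, and let $[w]$ be its cylinder. The empty word has ratio $1$. We write $\omega|n=\omega_1\cdots\omega_n$, and fix bounds $0<\rmin\le r_j\le\rmax<1$. Let
\[
I_j=f_j(K),\qquad H=\bigcup_{i\ne j}I_i\cap I_j .
\]
By looking at the first place where two codings differ, we see that
\begin{equation}\label{eq:survivor}
\tU=\{\omega\in\Sigma:\pi(\sigma^n\omega)\notin H\text{ for all }n\ge0\}.
\end{equation}
Following \cite{BDJ}, let $X_L$ be the subshift of finite type obtained by forbidding the words $v$ of length $L$ with $f_v(K)\cap H\ne\emptyset$. Then $X_L\subseteq X_{L+1}\subseteq\tU$. Put
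\[
s_L=\dim_H\pi(X_L),\qquad s_\infty=\lim_{L\to\infty}s_L .
\]
The empty set counts as a subshift of finite type, of dimension $0$. We study the identity
\begin{equation}\label{eq:main}
\dim_HU=\dim_BU=s_\infty .
\end{equation}

For $Y\subseteq\Sigma$ let $\cL(Y)$ be the set of finite prefixes of its elements, and put $\cL=\cL(\tU)$. By (\ref{eq:survivor}), $\cL$ contains all subwords of its members. The exponent of a set of words $\mathcal W$ is
\[
\ex(\mathcal W)=\inf\Big\{s>0:\sum_{w\in\mathcal W}r_w^s<\infty\Big\}.
\]
The next lemma collects standard facts; compare \cite{BDJ,BKT}.

\begin{Lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $\tU$ is a subshift of finite type if and only if $\overline U\cap H=\emptyset$.
\item[(ii)] If $Y\subseteq\tU$ is a subshift of finite type, then $\dim_H\pi(Y)=\ex(\cL(Y))$.
\item[(iii)] $s_\infty\le\dim_HU\le\ubd U\le\ex(\cL)$.
\end{itemize}
\end{Lemma}

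\begin{proof}
(i) If $\tU$ is a subshift, then $U$ is compact, and it is disjoint from $H$. If $\overline U\cap H=\emptyset$, then for large $L$ no set $f_v(K)$ with $|v|=L$ meets both $U$ and $H$. Hence $\tU=X_L$.

(ii) For large $n$, the sets $\pi(Y\cap[u])$ with $u\in\cL(Y)$, $|u|=n$, are disjoint compact sets satisfying a graph-directed system of equations. By \cite{MW}, the dimension of their union is the value of $s$ at which the transition matrix with weights $r_j^s$ has spectral radius $1$. Paths in the graph correspond to words of $\cL(Y)$, so this value is $\ex(\cL(Y))$.

(iii) The sets $f_w(K)$ with $w\in\cL$ and $\rmin\delta<r_w\le\delta$ cover $U$. For $s>\ex(\cL)$ there are $O(\delta^{-s})$ of them.
\end{proof}

By a polyhedron we mean a finite union of $d$-dimensional convex polytopes in $\R^d$. The similitudes may involve arbitrary rotations and reflections.

\begin{Theorem}\label{thm:poly}
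\begin{itemize}
\item[(i)] If $K$ is a polyhedron, then $\ubd U\le\max\{d-1,s_\infty\}$. If moreover $\ubd U>d-1$, then (\ref{eq:main}) holds, and for every $\varepsilon>0$
\[
\dim_HU-s_L=O\big(\rmax^{\,(\dim_HU-d+1-\varepsilon)L}\big).
\]
\item[(ii)] Let $t>d-1$. There are $C,\alpha>0$ and $\theta\in(0,1)$, depending only on $t,d,m,\rmin,\rmax$, with the following property. If $\Phi$ and $\Phi'$ consist of $m$ maps with ratios in $[\rmin,\rmax]$ and both have attractor $K=[0,1]^d$, then
\[
s_L\le\dim_HU\le\max\{t,s_L\}+C\theta^L\quad\text{for all }L,
\]
\[
\big|\max\{t,\dim_HU\}-\max\{t,\dim_HU'\}\big|\le C\max_j\max_{x\in K}|f_j(x)-f_j'(x)|^\alpha .
\]
\end{itemize}
\end{Theorem}

For $d=1$ the threshold disappears. Rescaling $K$ to $[0,1]$ and letting $t\downarrow0$ gives the following.

\begin{Corollary}\label{cor:interval}
For every IFS whose attractor is an interval, (\ref{eq:main}) holds. Given $\varepsilon>0$, we have $\dim_HU-s_L\le\varepsilon$ for some $L$ depending only on $\varepsilon,m,\rmin,\rmax$. On the set of these IFSs, $\dim_HU$ is a continuous function of all $2m$ coefficients, and it is locally H\"older continuous where it is positive.
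\end{Corollary}

Next consider a family $f_{j,p}(x)=\lambda_j(p)x+a_j(p)$ on $\R$, with $0<|\lambda_j|<1$, whose coefficients are real-analytic on a connected open set $P\subseteq\R^k$. As in \cite{Hoch}, the family is called non-degenerate if $p\mapsto\pi_p(\omega)-\pi_p(\omega')$ is not identically zero for any $\omega\ne\omega'$. This holds as soon as one member has pairwise disjoint sets $I_j$. Examples are the family of all IFSs with $m$ maps and prescribed signs, and the family $\{(x+a_j)/\beta\}$, $\beta>1$, for any fixed distinct digits $a_j$.

\begin{Theorem}\label{thm:generic}
Every non-degenerate analytic family has a relatively closed Lebesgue null set $E\subset P$ with the following property. If $p\notin E$ and $K_p$ is an interval, then the endpoint hypothesis of \cite{BDJ} holds, $\tU_p$ is a subshift of finite type, and $\tU_{p'}=\tU_p$ for all $p'$ near $p$.
\end{Theorem}

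For typical translations the shape of $K$ need not be prescribed.

\begin{Theorem}\label{thm:typical}
Fix linear similitudes $A_1,\ldots,A_m$ of $\R^d$ with ratios $r_j<1/2$, and let $f_{j,a}(x)=A_jx+a_j$. For Lebesgue almost every $a\in\R^{md}$ the following holds: if $\sum_jr_j^d<1$, or if $K_a$ has non-empty interior, then (\ref{eq:main}) is true.
\end{Theorem}

One might hope that (\ref{eq:main}) holds for every IFS, and that Theorem \ref{thm:generic} extends to cubes. Both hopes are false.

\begin{Theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is an IFS on $\R$ with $\dim_HU>1-\varepsilon$ such that $\tU$ is null for every $\sigma$-invariant probability measure. In particular every $X_L$ is empty. There is another with $\dim_HU=0$ and $\dim_BU>1-\varepsilon$.
\item[(ii)] For every $d\ge2$ there is an IFS with attractor $[0,1]^d$, $s_\infty=0$ and $\dim_HU=d-1$, at which $\dim_HU$ is discontinuous. There is another with $\dim_HU=0$ and $\dim_BU=d-1$.
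\item[(iii)] For every $d\ge2$ there is an IFS whose attractor is a $d$-dimensional cube, such that no sufficiently close IFS with the same attractor has $\tU$ of finite type.
\end{itemize}
\end{Theorem}

\begin{Remark}
The exponent in Theorem \ref{thm:poly}(i) is optimal up to $\varepsilon$. For the $2^d$ dyadic subcubes of $[0,1]^d$, the subshift $X_L$ forbids $01^{L-1}$ and $10^{L-1}$ in each coordinate, so $d-s_L\asymp2^{-L}$. The set $E$ in Theorem \ref{thm:generic} can have full Hausdorff dimension, as it does for $\beta$-expansions \cite{dVK,KKL}.
\end{Remark}

\section{Approximation by subshifts of finite type}

In this section the IFS is arbitrary. Call a non-empty word $v$ \emph{critical} if
\[
\dist(f_v(K),I_j)\le r_v\quad\text{for some }j\ne v_1,
\]
and let $\cC$ be the set of critical words. Non-empty prefixes of critical words are critical. Let $Y_L$ be the subshift obtained by forbidding the critical words of length $L$. Then $Y_L\subseteq X_L$, so $t_L:=\dim_H\pi(Y_L)\le s_L$. The margin $r_v$ will make $Y_L$ stable under perturbation.

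\begin{Proposition}\label{prop:key}
Let $\cM$ be a set of words containing all subwords of its members. Suppose that $\sum_{v\in\cM\cap\cC}r_v^\beta\le A$ for some $\beta>0$ and $A<\infty$.
\begin{itemize}
\item[(i)] For every $t>\beta$ there are $C>0$ and $\theta\in(0,1)$, depending only on $t,\beta,A,m,\rmin,\rmax$, such that $\ex(\cM)\le\max\{t,t_L\}+C\theta^L$ for all $L$.
\item[(ii)] If $\beta<\gamma<S:=\ex(\cM)$, then $S-t_L\le C\rmax^{\,(S-\gamma)L}$ for some $C$ and all $L$.
\end{itemize}
\end{Proposition}

\begin{proof}
For (i) put $\gamma=(\beta+t)/2$. In both cases choose the least $N\ge1$ with $A\rmax^{\,(\gamma-\beta)N}\le1/2$. Then
\begin{equation}\label{eq:half}
\sum_{v\in\cM\cap\cC,\ |v|>N}r_v^\gamma\le\frac12 .
\end{equation}
As in the automaton of Aho and Corasick \cite{AC}, let $\ell(w)$ be the longest critical suffix of $w$, or the empty word if there is none. Since prefixes of critical words are critical,
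\begin{equation}\label{eq:suffix}
\ell(ww')=\ell(\ell(w)w').
\end{equation}
Let $V$ consist of the empty word and the critical words of length at most $N$, so that $\#V\le m^{N+1}$. Call $w$ \emph{low} if $\ell(w)\in V$.

For $u\in V$ let $\cE_u$ be the set of words $z$, possibly empty, such that $uz\in\cM$ and $uz'$ is not low for any non-empty prefix $z'$ of $z$. Given $z\in\cE_u$, remove from $uz$ its longest critical suffix, and repeat until only a prefix $u_0$ of $u$ is left. This gives
\[
uz=u_0v_1\cdots v_k,\qquad k\ge0,\quad v_i\in\cM\cap\cC,\quad|v_i|>N .
\]
Here $r_z\le\rmin^{-N}r_{v_1}\cdots r_{v_k}$, so (\ref{eq:half}) yields
\begin{equation}\label{eq:high}
\sum_{z\in\cE_u}r_z^\gamma\le C_1:=2(N+1)\rmin^{-N\gamma}.
\end{equation}

An \emph{excursion} from $u\in V$ to $u'\in V$ is a word $zj$, where $z\in\cE_u$, $j$ is a digit and $\ell(uzj)=u'$. For $s\ge\gamma$ let $M(s)$ be the $V\times V$ matrix whose $(u,u')$ entry is the sum of $r_y^s$ over all excursions $y$ from $u$ to $u'$. Define $M_n(s)$ in the same way, using only excursions of length at most $n$. By (\ref{eq:high}), the entries are continuous in $s$ and at most $mC_1$, and entrywise
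\begin{equation}\label{eq:tail}
0\le M(s)-M_n(s)\le mC_1\rmax^{\,(s-\gamma)n}.
\end{equation}
Write $\rho$ for the spectral radius. We need two facts, both for $s\ge\gamma$.

\emph{(a) If $\rho(M(s))<1$, then $\ex(\cM)\le s$.} Cut $w\in\cM$ after each low prefix. By (\ref{eq:suffix}), this writes $w$ as a chain of excursions starting at the empty word, followed by an element of $\cE_u$, where $u$ is the end of the chain. Hence
\[
\sum_{w\in\cM}r_w^s\le C_1\sum_{k\ge0}\sum_{u\in V}(M(s)^k)_{\emptyset u}<\infty .
\]

\emph{(b) If $n=L-N-1\ge1$ and $s>t_L$, then $\rho(M_n(s))<1$.} Let $w$ be the concatenation of a chain from $u$ to $u$ of excursions of length at most $n$. By (\ref{eq:suffix}), no prefix of $uw^\infty$ has a critical suffix longer than $N+n<L$. Thus $w^\infty\in Y_L$. The chain is determined by $u$ and $w$, since its cuts occur exactly at the low prefixes of $uw$ beyond $u$. By Lemma \ref{lem:basic}(ii),
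\[
\sum_{k\ge1}(M_n(s)^k)_{uu}\le\sum_{w\in\cL(Y_L)}r_w^s<\infty\quad\text{for every }u .
\]
For a non-negative matrix this forces spectral radius less than $1$.

We may now assume $n=L-N-1\ge1$. Smaller $L$ are absorbed in the constants, because $\ex(\cM)\le\log m/\log(1/\rmax)$.

For (i), put $s=\max\{t,t_L\}$ and $\lambda=\rho(M(s))$. By (b) and continuity, $\rho(M_n(s))\le1$. If $\lambda>1$, then (\ref{eq:tail}) and the bound on the entries give
\[
(\lambda-1)^{\#V}\le\big|\det(\lambda I-M_n(s))-\det(\lambda I-M(s))\big|\le C_2\rmax^{\,(t-\gamma)n},
\]
since the second determinant vanishes. So in all cases $\lambda\le1+C_3\theta^n$, where $\theta=\rmax^{\,(t-\gamma)/m^{N+1}}$. As $M(s+\tau)\le\rmax^{\,\tau}M(s)$ for $\tau\geq 0$, we have $\rho(M(s+C_4\theta^n))<1$. Now apply (a). All constants depend only on the stated quantities.

For (ii), fact (a) and continuity give $\rho(M(S))\ge1$. Choose an irreducible principal submatrix of $M(S)$ with spectral radius at least $1$. Testing the corresponding submatrix of $M_n(S)$ on its positive eigenvector, we get from (\ref{eq:tail}) that $\rho(M_n(S))\ge1-C_5\rmax^{\,(S-\gamma)n}$. Also $M_n(S-\tau)\ge\rmax^{\,-\tau}M_n(S)$. So for large $n$ and $\tau=C_6\rmax^{\,(S-\gamma)n}$ we have $S-\tau\ge\gamma$ and $\rho(M_n(S-\tau))\ge1$. By (b), $t_L\ge S-\tau$.
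\end{proof}

Letting $L\to\infty$ and then $t\downarrow\ex(\cM\cap\cC)$ in (i), we obtain, for every IFS and every $\cM$ closed under taking subwords,
\begin{equation}\label{eq:dichotomy}
\ex(\cM)\le\max\{\ex(\cM\cap\cC),s_\infty\}.
\end{equation}

\section{Proof of Theorem \ref{thm:poly}}

Exponentially many sets $f_w(K)$ of the same size may pass near one point. We first show that few of them contain univoque points there. For a closed ball $B$ of radius $\delta<1$, let $W(B)$ be the set of words $w$ with $r_w\ge\delta$ that are prefixes of the coding of some point of $U\cap B$.

\begin{Lemma}\label{lem:mult}
If $K$ is a polyhedron and $\varepsilon>0$, then $\#W(B)\le C\delta^{-\varepsilon}$, with $C$ independent of $B$. If $K=[0,1]^d$, then $C$ depends only on $\varepsilon,d,m,\rmin,\rmax$.
\end{Lemma}

\begin{proof}
Near each point $y\in K$, the set $K$ agrees with a cone that is the closure of its interior. The Lebesgue density $\Theta(y)$ of $K$ at $y$ takes finitely many values, say $q$. If $y\in I_i$, then $\Theta(f_i^{-1}y)$ is the density of $I_i$ at $y$. Hence $\Theta(f_i^{-1}y)\le\Theta(y)$, with equality only if $I_i$ contains a neighbourhood of $y$ in $K$.

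Let $X$ be the closure of $\tU$; it satisfies $\sigma X\subseteq X$. Suppose $\omega,\omega'\in X$ both code $y$ and $\omega_1\ne\omega_1'$. Then $y$ is a limit of univoque points with first digit $\omega_1'$, and these lie outside $I_{\omega_1}$. So $\Theta(\pi\sigma\omega)<\Theta(\pi\omega)$. It follows that, in the tree of codings in $X$ of any given point, each path has fewer than $q$ branchings. Therefore $\pi$ is at most $M$-to-one on $X$, where $M=m^q$.

Fix $k$. Any $M+1$ of the compact sets $\pi(X\cap[u])$, $|u|=k$, have empty intersection. So there is $\eta\in(0,1)$ such that every ball of radius $\eta$ meets at most $M$ of them. We may assume $\delta\le\eta$. Call $w\in W(B)$ big if $r_w\ge\delta/\eta$. If $wu\in W(B)$, then $f_w^{-1}(B)$ meets $\pi(X\cap[u])$. So a big word has at most $M$ extensions by $k$ digits in $W(B)$, and there are at most $M^i$ big words of length $ik$. Every word of $W(B)$ has length at most $n=\log\delta/\log\rmax$. It also extends a big word of length divisible by $k$ by at most $k+\log\eta/\log\rmax$ digits. Thus $\#W(B)\le C_k\sum_{i\le n/k}M^i$. Taking $k$ large proves the first claim.

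Now let $K=[0,1]^d$. For $w\in W(B)$ let $\mathcal S(w)$ be the set of facet hyperplanes of $f_w(K)$ that meet $B$. If $r_w>2\delta$, no two of them are parallel, so $\#\mathcal S(w)\le d$. Suppose $r_w>2\delta/\rmin$, and put $k=\#\mathcal S(w)$. Choose coordinates in which $f_w(K)=F\times[0,r_w]^k$ and $\mathcal S(w)$ consists of the last $k$ coordinate hyperplanes.

The face $F\times\{0\}$ is covered by those cubes $f_{wi}(K)$ that meet it in a set of its own dimension. For such a cube the intersection is a face. The $k$ edge directions leaving that face are orthonormal vectors in $\{0\}\times[0,\infty)^k$, hence coordinate vectors. So the cube has the form $F_i\times[0,r_{wi}]^k$. Since $r_{wi}>2\delta$, these cubes cover $B\cap f_w(K)$.

A univoque point lies in at most one cube $f_{wi}(K)$. Hence $wi\in W(B)$ implies $\mathcal S(wi)\supseteq\mathcal S(w)$. If equality holds, then $B\cap f_w(K)\subseteq f_{wi}(K)$, so $wi$ is the only extension of $w$ by one digit in $W(B)$. Every branching therefore increases $\#\mathcal S$, and $W(B)$ has at most $m^d$ words of each length with ratio above $2\delta/\rmin$. The remaining words extend one of these, or the empty word, by boundedly many digits. So $\#W(B)\le C(1+\log(1/\delta))$ with $C=C(d,m,\rmin,\rmax)$.
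\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $v\in\cL\cap\cC$ with $\delta\le r_v<2\delta$, and let $x\in U$ have a coding that begins with $v$. For some $j\ne v_1$ we have $x\notin I_j$ and $\dist(x,I_j)\le C\delta$. So $x$ is within $C\delta$ of $\bigcup_j\partial I_j$. This neighbourhood is covered by $O(\delta^{1-d})$ balls of radius $\delta$. By Lemma \ref{lem:mult} there are $O(\delta^{1-d-\varepsilon})$ such words $v$. Summing over dyadic $\delta$, we find
\[
\sum_{v\in\cL\cap\cC}r_v^\beta\le A<\infty\quad\text{for every }\beta>d-1 .
\]
For the cube, $A$ depends only on $\beta,d,m,\rmin,\rmax$.

By (\ref{eq:dichotomy}), $\ex(\cL)\le\max\{d-1,s_\infty\}$. Part (i) follows from Lemma \ref{lem:basic}(iii) and Proposition \ref{prop:key}(ii). For the cube, Proposition \ref{prop:key}(i) gives
\begin{equation}\label{eq:uniform}
\dim_HU\le\max\{t,t_L\}+C\theta^L ,
\end{equation}
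which implies the first estimate in (ii).

For the second, let $\eta=\max_j\max_K|f_j-f_j'|$, which we may assume small and positive. Then $|\pi(\omega)-\pi'(\omega)|\le\eta/(1-\rmax)$ for all $\omega$. Take the largest $L$ with $2\eta/(1-\rmax)\le\rmin^L$, and form $Y_L$ from $\Phi$. If $\omega\in Y_L$ and $\xi_1\ne\omega_1$, then $|\pi(\omega)-\pi(\xi)|>\rmin^L$, so $\pi'(\omega)\ne\pi'(\xi)$. As $Y_L$ is shift invariant, $Y_L\subseteq\tU'$. Moreover $|r_j-r_j'|\le2\eta$, so $r_w'\ge r_w^{1+C\eta}$ for all $w$. Lemma \ref{lem:basic}(ii), applied to both systems, gives $\dim_HU'\ge t_L/(1+C\eta)$. Since $\theta^L\le C\eta^\alpha$ for a suitable $\alpha\in(0,1]$, (\ref{eq:uniform}) yields
\[
\max\{t,\dim_HU\}\le\max\{t,\dim_HU'\}+C\eta^\alpha .
\]
Exchanging $\Phi$ and $\Phi'$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}

The functions $p\mapsto\pi_p(\omega)$ are analytic, and locally Lipschitz uniformly in $\omega$. By non-degeneracy, two of them with distinct $\omega$ agree only on a closed null set.

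Each extreme point of $K_p$ is the image of an extreme point under some $f_{i,p}$. So it has a coding of the form $(ij)^\infty$ or $ij^\infty$. Let $\mathcal D$ be the finite set of sequences obtained by putting one digit in front of these; it contains the sequences themselves. Let $Z$ be the closed null set on which $\pi_p$ is not injective on $\mathcal D$.

On a component $P'$ of $P\setminus Z$, the order of the points of $\pi_p(\mathcal D)$ is constant. Thus the extreme points of $K_p$ have fixed codings $\omega^-,\omega^+$, and the $2m$ points $\pi_p(j\omega^\pm)$ are distinct and keep their order. This order decides whether $K_p$ is an interval. Fix a component on which it is. Then $H_p$ is a non-empty finite union of non-degenerate intervals with continuously varying endpoints. Put
\[
G_p=\bigcup_wf_{w,p}(\inte H_p).
\]
This set is dense in $K_p$, disjoint from $U_p$, and mapped into itself by every $f_{j,p}$. The set $\{(p,x):p\in P',\ x\in G_p\}$ is open.

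Each boundary point of $H_p$ has the form $c(p)=\pi_p(j\omega^\pm)$ and lies in some $I_i$ with $i\ne j$. The hypothesis of \cite{BDJ} says that $c(p)\in G_p$ for all these points. We show that the relatively closed set
\[
E_c=\{p\in P':c(p)\notin G_p\}
\]
is null. Discard the null set of $p$ for which $c(p)=\pi_p(w\omega^\pm)$ for some non-empty word $w$ with $w_1\ne j$. Let $p_0$ be a remaining point of $E_c$. It suffices to prove that $p_0$ is not a density point of $E_c$.

Choose a coding $\omega$ of $c(p_0)$ with $\omega_1\ne j$. None of the points $x_n=\pi_{p_0}(\sigma^n\omega)$, $n\ge1$, is an endpoint of $K_{p_0}$. Near an endpoint of $K_{p_0}$ only one interval $I_l$ is present, and the expanding map $f_l^{-1}$ sends that endpoint to an endpoint. So the distance from $x_n$ to the endpoints increases whenever it is small. Hence a subsequence of $(x_n)$ converges to some $z\in\inte K_{p_0}$. We may assume that the slope $\lambda_{\omega|n}(p_0)$ of $f_{\omega|n,p_0}$ has constant sign along it.

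The analytic function $\Delta(p)=c(p)-\pi_p(\omega)$ vanishes at $p_0$, but not identically. So $\Delta(p_0+h)=Q(h)+O(|h|^{q+1})$ for a non-zero homogeneous polynomial $Q$ of degree $q\ge1$. Put $\delta_n=|\lambda_{\omega|n}(p_0)|^{1/q}$ and $p=p_0+\delta_nh$, where $|h|\le1$. Since $n\delta_n\to0$, we have $\lambda_{\omega|n}(p)/\lambda_{\omega|n}(p_0)\to1$. Therefore, along the subsequence and uniformly in $h$,
\[
f_{\omega|n,p}^{-1}(c(p))=\pi_p(\sigma^n\omega)+\frac{\Delta(p)}{\lambda_{\omega|n}(p)}\longrightarrow z\pm Q(h).
\]
The limit maps the open unit ball onto a non-degenerate interval containing $z$, and this interval meets $G_{p_0}$. So it maps some closed ball $B$ inside the unit ball into $G_{p_0}$. By openness, for large $n$ in the subsequence and all $h\in B$, we have $f_{\omega|n,p}^{-1}(c(p))\in G_p$, and hence $c(p)\in G_p$. Thus $p_0+\delta_nB$ misses $E_c$, and $p_0$ is not a density point.

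Let $E$ be the union of $Z$ and all the sets $E_c$, over all the components considered. It is closed and null. If $p\notin E$ and $K_p$ is an interval, then $H_p\subset G_p$, so $\tU_p$ is of finite type by Lemma \ref{lem:basic}(i). By compactness, a fixed neighbourhood of $H_p$ lies in $G_{p'}$ for all $p'$ near $p$. Orbits in $U_{p'}$ therefore stay a fixed distance from $H_p$. By (\ref{eq:survivor}) and continuity, $\tU_{p'}\subseteq\tU_{p''}$ for all $p',p''$ close enough to $p$. \qed

\section{Proof of Theorem \ref{thm:typical}}

Take $\rmax<1/2$. The map $a\mapsto\pi_a(\omega)=\sum_{n\ge0}A_{\omega|n}a_{\omega_{n+1}}$ is linear. We use the usual transversality estimate \cite{Sol}. Suppose $\omega_1\ne\omega_1'$. In $\pi_a(\omega)-\pi_a(\omega')$, the coefficients of $a_{\omega_1}$ and $a_{\omega_1'}$ differ from $I$ and $-I$ by matrices whose norms have sum at most $2\rmax/(1-\rmax)<2$. So one of the two coefficients has a uniformly bounded inverse. This has two consequences.
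\begin{itemize}
\item[(T1)] For each $y\in\R^d$ there is $h$ with $|h|\le C|y|$ and $\pi_h(\omega)-\pi_h(\omega')=y$.
\item[(T2)] In a fixed bounded set, the parameters $a$ with $|\pi_a(\omega)-\pi_a(\omega')|\le\delta$ have measure at most $C\delta^d$.
\end{itemize}

Fix a closed cube $P$ of parameters, and a closed ball $D\subset\R^d$ with $f_{j,a}(D)\subseteq D$ for all $j$ and all $a\in P$. Let $B=\emptyset$ if $\sum_jr_j^d<1$. Otherwise let $B$ be an open ball with rational centre $z$ and rational radius $\kappa$. There are countably many choices, so it suffices to prove (\ref{eq:main}) for almost every $a\in P$ with $B\subseteq K_a$.

Call a non-empty word $v$ \emph{dead at $a$} if $f_{v,a}(D)\subset f_{w,a}(B)$ for some non-empty word $w$ with $w_1\ne v_1$. This is an open condition on $a$. Let $\cM_a$ be the set of words with no dead subword. If $B\subseteq K_a$, then $\cL_a\subseteq\cM_a$.

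\begin{Lemma}\label{lem:porous}
There are $C,\alpha>0$ such that, for every $v$, the set $\Gamma_v$ of $a\in P$ at which $v$ is critical and not dead has measure at most $Cr_v^\alpha$.
\end{Lemma}

\begin{proof}
Put $\omega=v1^\infty$. If $a\in\Gamma_v$, there is $\omega'$ with $\omega_1'\ne v_1$ and $|\pi_a(\omega)-\pi_a(\omega')|\le Cr_v$.

Suppose first that $B=\emptyset$, and let $s_0<d$ solve $\sum_jr_j^{s_0}=1$. After enlarging $C$, we may replace $\omega'$ by $w1^\infty$, where $w$ is its shortest prefix with $r_w\le r_v$. There are $O(r_v^{-s_0})$ possible words $w$. So (T2) gives the claim with $\alpha=d-s_0$.

Now let $B$ be a ball. Take $C_0r_v\le\delta\le\delta_0$, where $C_0$ is large and $\delta_0$ is small. Let $w=\omega'|n$ be the shortest prefix with $r_w\le\delta$. Then $|f_{w,a}(z)-\pi_a(\omega)|\le C\delta$. By (T1) there is $h$ with $|h|\le C\delta$ and
\[
\pi_h(\omega)-\pi_h(\omega')=f_{w,a}(z)-\pi_a(\omega).
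\]
Since $f_{w,a+h}(z)-f_{w,a}(z)=\pi_h(\omega')-A_w\pi_h(\sigma^n\omega')$, we obtain
\[
\pi_{a+h}(\omega)-f_{w,a+h}(z)=A_w\pi_h(\sigma^n\omega')=O(\delta^2).
\]
Choose $c$ and $\delta_0$ small. For every $a'\in P$ within $c\delta$ of $a+h$ we then have $|\pi_{a'}(\omega)-f_{w,a'}(z)|\le\kappa\rmin\delta/3$. For large $C_0$, the set $f_{v,a'}(D)$ has diameter at most $\kappa\rmin\delta/3$, and it contains $\pi_{a'}(\omega)$. The ball $f_{w,a'}(B)$ has radius at least $\kappa\rmin\delta$. So $v$ is dead at $a'$.

Thus, for each $a\in\Gamma_v$ and each such $\delta$, the ball of radius $C\delta$ about $a$ contains a ball of radius $c\delta$ that misses $\Gamma_v$. It follows that there is an odd integer $b$ such that every $b$-adic cube with side between $C_1r_v$ and $\delta_1$ has a child missing $\Gamma_v$. Indeed, either the central child misses $\Gamma_v$, or we apply the previous statement at a point of that child. The constants $b,C_1,\delta_1$ do not depend on $v$. Each of these generations removes a proportion $b^{-md}$ of the volume, which proves the lemma.
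\end{proof}

Let $s$ be rational and suppose $\ex(\cM_{a_0})<s$. Choose $n$ such that the words $w\in\cM_{a_0}$ of length $n$ satisfy $\sum r_w^s<1$. Let $\cM'$ be the set of words all of whose subwords of length $n$ lie in $\cM_{a_0}$. Then $\sum_{w\in\cM'}r_w^s<\infty$. Since being dead is an open condition, $\cM_a\subseteq\cM'$ for all $a$ in a neighbourhood $J$ of $a_0$ in $P$. By Lemma \ref{lem:porous},
\[
\int_J\sum_{v\in\cM_a\cap\cC_a}r_v^{s-\alpha}\,da\le C\sum_{v\in\cM'}r_v^s<\infty .
\]
For each rational $s$, countably many such neighbourhoods cover $\{a:\ex(\cM_a)<s\}$. Hence, for almost every $a\in P$,
\[
\ex(\cM_a\cap\cC_a)\le\max\{0,\ex(\cM_a)-\alpha\}.
\]
By (\ref{eq:dichotomy}) this forces $\ex(\cM_a)\le s_\infty$. When $B\subseteq K_a$ we get $\ex(\cL_a)\le s_\infty$, and Lemma \ref{lem:basic}(iii) gives (\ref{eq:main}). \qed

\section{Examples}

The three subsections prove the three parts of Theorem \ref{thm:sharp}.

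\subsection{Self-similar sets on the line}

We use the carries of an addition to simulate an automaton. Let $q\ge2$ and $b=100q$. Take positive integers $p_k,\ell_k$, $k\geq 1$, with $\ell_k\ge2^{k+1}$ and $p_k+\ell_k<p_{k+1}$. Let $w_k=10^{\ell_k-1}$, a word over $\{0,\ldots,q-1\}$. Define $\tau_n=2$ if $n=p_k$ for some $k$, $\tau_n=3$ if $p_k<n<p_k+\ell_k$ for some $k$, and $\tau_n=1$ otherwise. Put $t=\sum_{n\ge1}20\tau_nb^{-n}\in(0,1)$.

The automaton has states $c\in\{0,1\}$ and reads pairs $(i,\tau)$ with $0\le i<q$ and $\tau\in\{1,2,3\}$. Its next state $c'$ is defined as follows.
\begin{itemize}
\item If $c=0$, then $c'=1$ when $(i,\tau)=(1,2)$, and $c'=0$ otherwise.
\item If $c=1$ and $\tau=3$, then $c'=1$ when $i=0$, and $c'=0$ otherwise.
\item If $c=1$ and $\tau\ne3$, the automaton halts.
\end{itemize}
Started in state $0$ and fed with $(\omega_n,\tau_n)_{n\ge1}$, it halts if and only if, for some $k$, the word $w_k$ occurs in $\omega$ starting at position $p_k$.

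Consider the maps $\phi_e(x)=(x+e)/b$ for three groups of digits $e$:
\[
100i,\qquad100i-t,\qquad bc+100i+20\tau-c'.
\]
Here $0\le i<q$, and the third group has one digit for each transition $(c,i,\tau)\mapsto c'$. The attractor $K$ lies in $[-1,2]$. Add to the IFS all maps $\phi_e\circ\phi_{e'}$ with $e$ in the second or third group and $e'$ in any group. This does not change $K$. The set $\phi_{100i}(K)$ meets no other set $\phi_e(K)$, except possibly $\phi_{100i-t}(K)$. So $H$ is the union of the sets $\phi_e(K)$ over the second and third groups.

Unique codings therefore use only the first group. We identify such codings with sequences $\omega\in\{0,\ldots,q-1\}^{\mathbb N}$. Then $\pi(\omega)=\sum100\omega_nb^{-n}$, and $\pi(\omega)\in H$ if and only if $\pi(\sigma\omega)+t\in K$.

We claim that $\pi(\omega)+t\in K$ if and only if the automaton never halts on $\omega$. Put
\[
z_n=\sum_{j\ge1}(100\omega_{n+j}+20\tau_{n+j})b^{-j}\in(0,1),
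\]
so that $z_0=\pi(\omega)+t$. For $c\in\{0,1\}$,
\[
\phi_e^{-1}(z_{n-1}+c)=z_n+(bc+100\omega_n+20\tau_n-e).
\]
This lies in $[-1,2]$ only if the bracket has absolute value less than $2$. That happens exactly when $e$ is the digit of a transition $(c,\omega_n,\tau_n)\mapsto c'$, and then the value is $z_n+c'$. A point belongs to $K$ if and only if some infinite sequence of the maps $\phi_e^{-1}$ keeps it in $[-1,2]$. This proves the claim. By (\ref{eq:survivor}),
\begin{equation}\label{eq:example}
\tU=\{\omega:\text{for each }n\ge1,\text{ some }w_k\text{ occurs in }\omega\text{ at position }n+p_k\}.
\end{equation}

Two occurrences of $w_k$ cannot overlap. So any invariant probability measure $\mu$ satisfies
\[
\mu(\tU)\le\sum_k\mu([w_k])\le\sum_k1/\ell_k\le1/2 .
\]
Since $\sigma\tU\subseteq\tU$, an ergodic measure gives $\tU$ measure $0$ or $1$. Hence every invariant measure gives it measure $0$, and every $X_L$ is empty.

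The set $U$ lies in the attractor $F$ of the first group. This attractor is strongly separated and has dimension $\log q/\log(100q)$, which exceeds $1-\varepsilon$ for large $q$.

First take $p_k=8^k$ and $\ell_k=2^{k+1}$. By (\ref{eq:example}), $\tU$ contains every sequence that has $w_k$ at position $k+p_k$ for all $k$. These blocks are disjoint and occupy a set of density zero. The mass distribution principle, applied to the uniform measure on the other digits, gives $\dim_HU=\dim_HF$.

Next take $p_k=(2k+1)!$ and $\ell_k=(2k+2)!$. Any word of length $M$ extends to an element of $\tU$, by placing $w_{n+M}$ at position $n+p_{n+M}$ for each $n\geq 1$. So $U$ is dense in $F$, and $\dim_BU=\dim_BF$.

On the other hand, let $\omega\in\tU$, and choose an index $k$ as in (\ref{eq:example}) for each $n\le M$. Each $k$ is chosen at most $M/\ell_k+1$ times. So at least $M/2$ different indices are chosen, and one of them is at least $M/2$. Hence, for infinitely many $k$, the word $w_k$ occurs at a position $n+p_k$ with $n\le2k$. For a given $k$, the corresponding points are covered by $2kq^{2k+p_k}$ intervals of length $b^{-\ell_k}$. Since $\sum_k2kq^{2k+p_k}b^{-s\ell_k}<\infty$ for every $s>0$, we get $\dim_HU=0$.

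\subsection{The threshold $d-1$}

By Bullett and Sentenac \cite{BS}, there is $\gamma\in(0,1/2)$ such that $[\gamma,\gamma+1/2]$ contains exactly one minimal set $\Omega$ of the map $y\mapsto2y\bmod1$, and $\Omega$ is a Cantor set containing both endpoints. Put $J=(\gamma,\gamma+1/2)$. Take the $2^d$ maps $(x+i)/2$, $i\in\{0,1\}^d$. Add finitely many homotheties whose images of $K=[0,1]^d$ have union $[0,1]^{d-1}\times([0,1]\setminus J)$. Then $H$ consists of these two slabs and the sections $\{x_i=1/2\}$.

All but countably many $y\in\Omega$ have their whole orbit in $J$. For such $y$, the point $(x,y)$ is univoque whenever no coordinate of $x$ is a dyadic rational. So $\dim_HU\ge d-1$. If some $X_L$ were non-empty, the last coordinates of $\pi(X_L)$ would form a compact invariant subset of $J$. That set would contain $\Omega$, which is impossible. Thus $s_\infty=0$, and $\dim_HU=d-1$ by Theorem \ref{thm:poly}.

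Now enlarge the added cubes slightly inside $K$, so that both slabs become thicker. The last coordinates along any univoque orbit are then confined to a compact subinterval of $J$. By the same argument $U$ is empty, which gives the discontinuity.

For the second example take the $5^d$ maps $(x+i)/5$, $i\in\{0,\ldots,4\}^d$. Let $g$ be the one with $i=(2,\ldots,2,3)$, and let $z=(\frac12,\ldots,\frac12,\frac34)$ be its fixed point. Put $R=[0,1]^{d-1}\times(\frac12,\frac35)$. Add finitely many homotheties whose images of $K$ have union $K\setminus(R\cup g^2(\inte K))$.

A univoque orbit stays in $R\cup g^2(\inte K)$. It cannot remain in $R$, where the distance of the last coordinate from $1/2$ is multiplied by $5$ at each step. From $g^2(\inte K)$ it moves into $g(\inte K)$, which misses $R$. So it then stays in $g^2(\inte K)$, and must be at $z$. Hence $U$ is countable. Conversely, $f_w(z)\in U$ for every word $w$ in the $5^{d-1}$ maps with $i_d=2$. The words of length $n$ give $5^{(d-1)n}$ points that are $5^{-n}$-separated. Together with Theorem \ref{thm:poly}, this shows that $\dim_BU=d-1$.

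\subsection{Persistent failure of finite type}

Let $d\ge2$, $K=[-1,1]^d$ and $K_0=[-0.9,0.9]^d$. Let $D$ be the closed ball of radius $1/4$ about $0$. For small $\lambda$ we construct maps $g_i(x)=\lambda x+z_i$, $1\le i\le k$, with $1/2\le|z_i|\le3/4$ and disjoint images $g_i(K)$, such that
\begin{equation}\label{eq:block}
\text{every hyperplane meeting }D\text{ meets the interior of some }g_i(D).
\end{equation}

Take about $1/(12\sqrt d\lambda)$ spheres centred at $0$, with radii in $[1/2,3/4]$ spaced $3\sqrt d\lambda$ apart. On each choose a maximal $3\sqrt d\lambda$-separated set, and rotate these sets independently and uniformly at random. The resulting points are the $z_i$.

A fixed hyperplane meeting $D$ meets every sphere. On each sphere, it passes within $\lambda/10$ of some $z_i$ with probability at least $c=c(d)>0$. So the probability that this fails on all spheres is exponentially small in $1/\lambda$. Inside the unit ball, every hyperplane meeting $D$ is within $\lambda/10$ of a member of a fixed family of $O(\lambda^{-d})$ such hyperplanes. A union bound gives (\ref{eq:block}) for small $\lambda$, since $g_i(D)$ has radius $\lambda/4$.

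Add the maps $g_0(x)=\lambda x$ and $h(x)=2\lambda(x+e_1)$. Finally, add small homotheties whose images of $K$ lie in $K$, miss $\bigcup_{i=0}^kg_i(K_0)$, and have relative interiors covering $K\setminus\bigcup_{i=0}^kg_i(\inte K)$. The resulting IFS has attractor $K$. This remains so under arbitrary small perturbations of the maps whose images lie in $\inte K$.

Consider any sufficiently close IFS with attractor $K$, and mark its objects by primes. Let $F\subset K_0$ be the attractor of $g_1',\ldots,g_k'$. For $i\ge1$ the set $g_i'(K_0)$ meets no other first-level cube, and the only other one that $g_0'(K_0)$ meets is $h'(K)$. Hence $F\subseteq U'$ and $g_0'(F)\setminus h'(K)\subseteq U'$. Property (\ref{eq:block}) persists by compactness. Iterating it shows that every hyperplane meeting $D$ meets $F$.

Let $\Pi$ be the hyperplane containing the facet $h'(K\cap\{x_1=-1\})$. It meets the interior of $g_0'(D)$, and $\Pi\cap g_0'(K)\subseteq h'(K)$. Hyperplanes parallel to $\Pi$ and just outside $h'(K)$ also meet $g_0'(D)$. So they contain points of $g_0'(F)\setminus h'(K)$. Letting these hyperplanes tend to $\Pi$, we find a point of $\overline{U'}$ in $g_0'(K)\cap h'(K)\subseteq H'$. By Lemma \ref{lem:basic}(i), $\tU'$ is not of finite type. This completes the proof of Theorem \ref{thm:sharp}.

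\section{Final remark}

Theorem \ref{thm:typical} leaves out the case where $\sum_jr_j^d\ge1$ and $K_a$ has empty interior, and we do not know whether (\ref{eq:main}) is typical there. By Feng and Feng \cite{FF}, for ratios below $1/2$ the interior is non-empty for almost every $a$ when $\sum_jr_j^{2d}>1$. So for such ratios, (\ref{eq:main}) holds almost everywhere whenever the similarity dimension lies outside $[d,2d]$. We have also proved the uniform estimates of Theorem \ref{thm:poly}(ii) only for cubes, because the constant in Lemma \ref{lem:mult} is obtained by compactness for other polyhedra.

\begin{thebibliography}{99}

\bibitem{AC} A.~V. Aho and M.~J. Corasick, Efficient string matching: an aid to bibliographic search, \emph{Comm. ACM} 18 (1975), 333--340.

\bibitem{AK} P. Allaart and D. Kong, On the continuity of the Hausdorff dimension of the univoque set, \emph{Adv. Math.} 354 (2019), 106729.

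\bibitem{BDJ} S. Baker, K. Dajani and K. Jiang, On univoque points for self-similar sets, \emph{Fund. Math.} 228 (2015), 265--282; arXiv:1406.3263.

\bibitem{BR} O.~F. Bandtlow and H.~H. Rugh, Entropy continuity for interval maps with holes, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 2036--2061.

\bibitem{BS} S. Bullett and P. Sentenac, Ordered orbits of the shift, square roots, and the devil's staircase, \emph{Math. Proc. Cambridge Philos. Soc.} 115 (1994), 451--481.

\bibitem{BKT} S. Bundfuss, T. Kr\"uger and S. Troubetzkoy, Topological and symbolic dynamics for hyperbolic systems with holes, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 1305--1323.

\bibitem{Bu1} J. Buzzi, Intrinsic ergodicity of affine maps in $[0,1]^d$, \emph{Monatsh. Math.} 124 (1997), 97--118.

\bibitem{Bu2} J. Buzzi, Subshifts of quasi-finite type, \emph{Invent. Math.} 159 (2005), 369--406.

\bibitem{CJL} X. Chen, K. Jiang and W. Li, Estimating the Hausdorff dimensions of univoque sets for self-similar sets, arXiv:1708.05589.

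\bibitem{dVK} M. de Vries and V. Komornik, Unique expansions of real numbers, \emph{Adv. Math.} 221 (2009), 390--427.

\bibitem{FF} D.-J. Feng and Z. Feng, Typical self-affine sets with non-empty interior, \emph{Asian J. Math.} 27 (2023).

\bibitem{Hoch} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Hof} F. Hofbauer, Piecewise invertible dynamical systems, \emph{Probab. Theory Related Fields} 72 (1986), 359--386.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and Devil's staircase, \emph{Adv. Math.} 305 (2017), 165--196.

\bibitem{LSZ} J. Lu, W. Steiner and Y. Zou, Hausdorff dimension of double base expansions and binary shifts with a hole, arXiv:2509.04227.

\bibitem{MW} R.~D. Mauldin and S.~C. Williams, Hausdorff dimension in graph directed constructions, \emph{Trans. Amer. Math. Soc.} 309 (1988), 811--829.

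\bibitem{R1} P. Raith, Continuity of the Hausdorff dimension for piecewise monotonic maps, \emph{Israel J. Math.} 80 (1992), 97--133.

\bibitem{R2} P. Raith, Continuity of the Hausdorff dimension for invariant subsets of interval maps, \emph{Acta Math. Univ. Comenianae} 63 (1994), 39--53.

\bibitem{SX} K. Simon and J.-C. Xiao, Coding multiplicity in self-similar sets on the line, arXiv:2610.18392.

\bibitem{Sol} B. Solomyak, Measure and dimension for some fractal families, \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998), 531--546.

\end{thebibliography}
\end{document}
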